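\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tp}{\tilde p}
\newcommand{\CZO}{\mathrm{CZO}}
\newcommand{\CZOI}{\mathrm{CZOI}}
\newcommand{\bmo}{\mathrm{bmo}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
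\numberwithin{equation}{section}

\title[Sharp testing conditions on local Hardy spaces]{Sharp testing conditions for Calder\'on--Zygmund operators on local Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Calder\'on--Zygmund operators that are bounded on $h^p(\RR^n)$, $0<p\le1$, by testing on cut-off polynomials. No size or decay of the kernel is assumed, and we determine exactly the moduli of continuity for which the characterization holds; for $p=1$ they are the Dini moduli. We also characterize the weak type bound at the critical exponent, and find the exact range of validity of the known logarithmic cancellation condition. Without any smoothness of the kernel, a wavelet test determines the range of boundedness up to its endpoint, and the endpoint can fail.
\end{abstract}

\maketitle

\section{Introduction}

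This article determines when the boundedness of a singular integral on the local Hardy space $h^p(\RR^n)$ can be decided by testing on cut-off polynomials. Goldberg \cite{Go} introduced this space, which consists of the tempered distributions with
$$\|f\|_{h^p}:=\Big\|\sup_{0<t<1}|e^{t^2\Delta}f|\Big\|_{L^p}<\infty .$$
Throughout, $0<p\le 1$ and
$$s:=n\big(\tfrac1p-1\big),\qquad d:=\floor{s}.$$
The dual of $h^p$ is the inhomogeneous H\"older--Zygmund space $\Lambda_s$, where $\Lambda_0:=\bmo$. We fix $\chi\in C_0^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,2)$, and put
$$g_{x_0,\alpha,j}(x):=(x-x_0)^\alpha\chi\big(2^j(x-x_0)\big),\qquad g_{x_0,\alpha}:=g_{x_0,\alpha,0}.$$

We first recall what is known. For $p$ close to $1$, Komori \cite{Ko} and Ding, Han and Zhu \cite{DHZ} replaced the condition $T^*1=0$ of the homogeneous theory by a Lipschitz condition on $T^*1$. Bui and Ly \cite{BL} treated all $p\le1$. Their class $\CZOI(M,\ve)$ consists of the $L^2$-bounded operators whose kernel has smoothness of order $M+\ve$ in the second variable and satisfies
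\begin{equation}\label{eq:decay}
|K(x,y)|\lesssim|x-y|^{-n}(1+|x-y|)^{-M-\ve}.
\end{equation}
By \cite[Theorem 1.2]{BL}, a uniform bound for the functions $T^*g_{x_0,\alpha}$ in $\Lambda_s$ is necessary for boundedness on $h^p$. A uniform bound in $\Lambda_\sigma$, with $\sigma>s$ and $M<\sigma<M+1$, is sufficient when $s<M+\ve$.

Dafni, Lau, Picon and Vasconcelos \cite{DLPV1,DLPV2} found a condition that is both necessary and sufficient. It applies to operators that send atoms to functions with the power decay of a molecule, as those of $\CZOI(M,\ve)$ do when $s<M+\ve$. For integer $s$ their condition contains a logarithm. Written with a cut-off, this part of it reads
\begin{equation}\label{eq:L}\tag{L}
\osc_{B(x_0,r)}\big(T^*g_{x_0,\alpha}\big)\lesssim r^s\big(\log\tfrac1r\big)^{-1/p},\qquad |\alpha|=s,\quad x_0\in\RR^n,\quad 0<r\le\tfrac12,
\end{equation}
where $\osc_BF:=\inf_P|B|^{-1/2}\|F-P\|_{L^2(B)}$ and $P$ runs over the polynomials of degree at most $d$. For $p=1$, Ky \cite[Theorem 1.2]{Ky} extended the criterion to kernels whose smoothness and decay are both of log-Dini type, on a general class of spaces of homogeneous type.

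These results leave three questions. Can the decay hypothesis be removed? How much smoothness is needed? What happens at and below the critical exponent $p=\frac n{n+M+\ve}$? We answer them in the following class, in which the use of a general modulus follows Yabuta \cite{Ya}. A \emph{modulus} is a nondecreasing function $\om:(0,\infty)\to(0,\infty)$ such that $\om(t)/t$ is nonincreasing.

\begin{Definition}\label{def:CZO}
Let $M\in\NN_0$ and let $\om$ be a modulus. We write $T\in\CZO(M,\om)$ if the following hold.
\begin{enumerate}[\upshape(i)]
\item $T$ is bounded on $L^2(\RR^n)$ and has a kernel $K$, that is, $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f\in L^2$ and a.e.\ $x\notin\supp f$.
\item $K(x,\cdot)\in C^M(\RR^n\setminus\{x\})$, and for $|\gamma|=M$ and $|x-y|>2|y-y'|>0$,
$$|\partial_2^\gamma K(x,y)-\partial_2^\gamma K(x,y')|\lesssim\frac1{|x-y|^{n+M}}\,\om\Big(\frac{|y-y'|}{|x-y|}\Big).$$
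\end{enumerate}
We write $T\in\CZO^\sharp(M,\om)$ if moreover $T^*\in\CZO(M,\om)$ and $|K(x,y)|\lesssim|x-y|^{-n}\mathbf 1_{\{|x-y|\le4\}}$.
\end{Definition}

Thus $\CZOI(M,\ve)$ is the set of $T\in\CZO(M,t^\ve)$ that satisfy \eqref{eq:decay}, and it contains $\CZO^\sharp(M,t^\ve)$. The class $\CZO^\sharp$ is used only for counterexamples.

We treat strong and weak type bounds together. From now on
$$\text{either}\quad q=p,\qquad\text{or}\quad q=\infty\ \text{ and }\ p<1 .$$
Here $L^{p,p}=L^p$, $h^{p,p}=h^p$, and $h^{p,\infty}$ is the weak local Hardy space (see Section \ref{sec:hardy}). Put
$$\om_k:=2^{k(s-M)}\om(2^{-k}),\qquad k\ge0,$$
so that $(\om_k)\in\ell^p$ is the Dini condition $\int_0^1(t^{M-s}\om(t))^p\,\frac{dt}t<\infty$. Our testing conditions are the following, each uniform in $x_0\in\RR^n$:
\begin{align}
\|Tg_{x_0,\alpha}\|_{h^{p,q}}&\lesssim1, &&|\alpha|\le M,\label{eq:A}\tag{A}\\
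\|T^*g_{x_0,\alpha}\|_{\Lambda_s}&\lesssim1, &&|\alpha|\le s,\label{eq:B}\tag{B}\\
\big\|\big(\ip{f,T^*g_{x_0,\alpha,j}}\big)_{j\ge0}\big\|_{\ell^q}&\lesssim\|f\|_{h^p}, &&|\alpha|=s,\quad f\in L^2_c.\label{eq:C}\tag{C}
\end{align}
Condition \eqref{eq:B} is the necessary condition of Bui and Ly. Condition \eqref{eq:C} is empty unless $s$ is an integer. Our main result is as follows.

\begin{Theorem}\label{thm:main}
Let $M\in\NN_0$ and let $\om$ be a modulus.
\begin{enumerate}[\upshape(a)]
\item If $(\om_k)\in\ell^q$, then an operator $T\in\CZO(M,\om)$ is bounded from $h^p$ to $h^{p,q}$ if and only if it satisfies \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}.
\item If $(\om_k)\notin\ell^q$, then some $T\in\CZO^\sharp(M,\om)$ satisfies \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} and is not even bounded from $h^p$ to $L^{p,q}$.
\end{enumerate}
\end{Theorem}

We make three remarks on this theorem. Firstly, the decay of the kernel has been replaced by the necessary condition \eqref{eq:A}, which any reasonable decay implies (Remark \ref{rem:decay}). By duality, \eqref{eq:C} with $q=\infty$ says that the functions $T^*g_{x_0,\alpha,j}$, $|\alpha|=s$, are bounded in $\Lambda_s$. For $p=1$, conditions \eqref{eq:B} and \eqref{eq:C} together say that
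$$\Big\|T^*\Big[\sum_{j\ge0}\lambda_j\,\chi\big(2^j(\cdot-x_0)\big)\Big]\Big\|_{\bmo}\lesssim\sup_j|\lambda_j|$$
for all finitely supported sequences $(\lambda_j)$.

Secondly, the single-scale condition \eqref{eq:L} cannot replace \eqref{eq:C} in general. The next theorem says exactly when it can.

\begin{Theorem}\label{thm:log}
Let $s=M\in\NN_0$, $q=p$ and $(\om_k)\in\ell^p$. Consider the operators $T\in\CZO(M,\om)$ that satisfy \eqref{eq:A} and \eqref{eq:B}.
\begin{enumerate}[\upshape(a)]
\item Condition \eqref{eq:L} is sufficient for boundedness on $h^p$, for all such $T$, if and only if $\sum_k(k\om_k)^p<\infty$.
\item Condition \eqref{eq:L} is necessary for boundedness on $h^p$, for all such $T$, if and only if $\sup_kk^{1+1/p}\om_k<\infty$.
\end{enumerate}
Both statements also hold with $\CZO^\sharp$ in place of $\CZO$.
\end{Theorem}

For example, let $s=M$ and $\om(t)\sim(\log\frac1t)^{-b}$ near $0$. The criterion of Theorem \ref{thm:main} for $h^p$ is valid exactly for $b>\frac1p$. Within that range, \eqref{eq:L} is necessary exactly for $b\ge1+\frac1p$ and sufficient exactly for $b>1+\frac1p$. The counterexamples work equally for \eqref{eq:L} without the cut-off. In particular, the log-Dini smoothness in Ky's criterion cannot be weakened.

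Thirdly, one would like a criterion for boundedness on $h^p$ that is valid for every $T\in\CZOI(M,\ve)$ and every $p$. By Theorem \ref{thm:main}(b), testing on cut-off polynomials does not provide one when $p\le\frac n{n+M+\ve}$. Testing on wavelets does, up to the endpoint. Let $(\psi_I)$ be the wavelet basis of Section \ref{sec:lip}, where $\psi_I$ has scale $\ell_I\le1$, and consider the condition
\begin{equation}\label{eq:W}\tag{W}
\sup_I\ \ell_I^{\,n/2-n/p}\,\|T\psi_I\|_{h^p}<\infty .
\end{equation}

\begin{Theorem}\label{thm:wavelet}
\begin{enumerate}[\upshape(a)]
\item Let $T$ be bounded on $L^2$, with a kernel satisfying only $|K(x,y)|\lesssim|x-y|^{-n}$. If \eqref{eq:W} holds, then $T$ is bounded on $h^{\tp}$ for all $p<\tp\le1$. Conversely, if $T$ is bounded on $h^p$, then \eqref{eq:W} holds.
\item One cannot take $\tp=p$. If $(\om_k)\notin\ell^p$, the operator in Theorem \ref{thm:main}(b) with $q=p$ can be chosen to satisfy \eqref{eq:W} as well.
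\end{enumerate}
\end{Theorem}

Proposition \ref{prop:general} gives an exact criterion for all $p$ with no assumption on the kernel, but it involves the off-diagonal action of $T$ on all atoms. As in the works above, boundedness on $L^2$ is assumed throughout.

Our main tool is a two-sided molecular estimate for the $h^{p,q}$ norm of an arbitrary function (Proposition \ref{prop:molecule}). Its lower bound develops the idea in \cite[Proposition 1]{DLPV2} of detecting moments with the grand maximal function. The maximal function $\GG_B$ that appears in it is a variant of the one Miyachi \cite{Mi} used on open sets. Molecules for $h^p$ are also studied in the recent papers \cite{LV,EA}; we do not use their results and have not compared them in detail with Proposition \ref{prop:molecule}. Weak type bounds at the critical exponent are known for $H^p$ under exact cancellation, see \cite{QY}. Theorem \ref{thm:wavelet}(a) is in the spirit of the multiplier theorems of Carbery \cite{Ca} and Seeger \cite{Se}.

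Section \ref{sec:prelim} contains the facts on function spaces and the molecular estimate. Section \ref{sec:proofs} proves Theorems \ref{thm:main}--\ref{thm:wavelet}. Section \ref{sec:apps} applies them to $\CZOI(M,\ve)$ and to Dini operators on $H^1(\RR^n)$.

\medskip
\textbf{Notation:} $L^2_c$ is the space of compactly supported $L^2$ functions. We write $\ip{f,g}=\int fg$, and $T^*$ is the transpose for this pairing. An operator is bounded from $h^p$ to $X$ if $\|Tf\|_X\lesssim\|f\|_{h^p}$ on the dense subspace $L^2_c$. A ball $B$ has centre $x_B$ and radius $r_B$, and $U_k(B):=2^kB\setminus2^{k-1}B$ for $k\ge1$. We use the two dilations
$$m^{(r)}:=r^{-n/p}m(\cdot/r),\qquad F_{(r)}:=r^sF(\cdot/r).$$
Since $n+s=n/p$, we have $\ip{m^{(r)},F_{(r)}}=\ip{m,F}$.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $N>s$, with $N>M$ whenever a class $\CZO(M,\om)$ is under discussion.

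\subsection{Atoms and a molecular characterization of local Hardy spaces}\label{sec:hardy}

Let $\FF(x,t)$ be the set of $\phi\in C_0^\infty(B(x,t))$ with $\|\partial^\gamma\phi\|_\infty\le t^{-n-|\gamma|}$ for $|\gamma|\le N$. Put
$$\GG^\rho f(x):=\sup_{0<t\le\rho}\ \sup_{\phi\in\FF(x,t)}|\ip{f,\phi}|,\qquad\GG:=\GG^{1/2}.$$
Then $\|f\|_{h^p}\sim\|\GG f\|_{L^p}$, see \cite{Go} and \cite[Lemma 1]{DLPV2}. We define $\|f\|_{h^{p,\infty}}:=\|\GG f\|_{L^{p,\infty}}$. For $f\in L^1_{\rm loc}$ we have $|f|\lesssim\GG f$ a.e., and $\GG f$ is dominated by the Hardy--Littlewood maximal function. Hence, for every ball $B$,
\begin{equation}\label{eq:local}
\|\GG f\|_{L^p(B)}\lesssim|B|^{1/p-1/2}\|f\|_{L^2}.
\end{equation}

\begin{Definition}[Atoms]
Let $M_0\ge d$ be an integer. A $p$-atom of order $M_0$ is a function $a$ supported in a ball $B$ of radius $2^{-J}$, $J\in\NN_0$, such that $\|a\|_{L^2}\le|B|^{1/2-1/p}$ and, if $J\ge1$, $\int x^\alpha a=0$ for $|\alpha|\le M_0$.
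\end{Definition}

Atoms satisfy $\|a\|_{L^1}\lesssim r_B^{-s}$ and $\|a\|_{h^p}\lesssim1$. Every $f\in L^2_c$ is a \emph{finite} sum $\sum\lambda_ia_i$ of multiples of atoms with $\sum|\lambda_i|^p\lesssim\|f\|_{h^p}^p$, see \cite[Section 6]{Tang} or \cite[Section 6]{YY}. (To obtain our normalization, enlarge small supports, and cut large atoms into pieces of unit size using H\"older's inequality.) Also $\|\sum F_i\|_{L^{p,q}}^p\lesssim\sum\|F_i\|^p_{L^{p,q}}$; for $q=\infty$ and $p<1$ see \cite{STW}. So a linear operator on $L^2_c$ is bounded from $h^p$ to $h^{p,q}$ as soon as it is uniformly bounded on the atoms of one fixed order.

For a ball $B$ we define
$$\GG_Bf(x):=\GG^{\min\{1/2,\,\rho_B(x)\}}f(x),\qquad\rho_B(x):=\max\big\{r_B,\tfrac12|x-x_B|\big\}.$$
For $x\notin4B$ this depends only on the restriction of $f$ to $B(x,\frac12|x-x_B|)$. The next result shows that $\GG_Bf$ and the truncated moments of $f$ determine its norm.

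\begin{Proposition}[Molecular characterization]\label{prop:molecule}
Let $B$ be a ball of radius $2^{-J}$, $J\in\NN_0$, and let $f\in L^1_{\rm loc}$. Then, with constants independent of $B$ and $f$,
\begin{equation}\label{eq:mol}
\|f\|_{h^{p,q}}\sim\|\GG_Bf\|_{L^{p,q}}+\sum_{|\alpha|<s}|\ip{f,g_{x_B,\alpha}}|+\sum_{|\alpha|=s}\big\|\big(\ip{f,g_{x_B,\alpha,j}}\big)_{j=0}^J\big\|_{\ell^q}.
\end{equation}
\end{Proposition}

We first prove a lemma.

\begin{Lemma}\label{lem:bump}
Let $0<\tau\le1$. Let $\psi$ be smooth and supported in a ball of radius $3\tau$, with $\|\partial^\gamma\psi\|_\infty\le\tau^{-|\gamma|}$ for $|\gamma|\le N$. If $E$ contains the $\tau/8$-neighbourhood of $\supp\psi$, then
$$|\ip{f,\psi}|\lesssim\tau^{-s}\,\|\GG^{\tau/4}f\|_{L^{p,\infty}(E)}.$$
\end{Lemma}

\begin{proof}
A partition of unity splits $\psi$ into boundedly many pieces $\psi_i\in C_0^\infty(B(z_i,\tau/8))$, with $z_i\in\supp\psi$, which obey the same derivative bounds up to a constant. There is $c>0$ such that $c\tau^{-n}\psi_i\in\FF(x,\tau/4)$ for all $x\in B(z_i,\tau/8)\subset E$. Therefore
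\[|\ip{f,\psi_i}|\lesssim\tau^n\inf_{B(z_i,\tau/8)}\GG^{\tau/4}f\lesssim\tau^{n-n/p}\|\GG^{\tau/4}f\|_{L^{p,\infty}(E)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:molecule}]
We may assume $x_B=0$. For $0\le k\le J$ put $\tau_k:=2^{k-J}$ and
$$\mu_{\alpha,k}:=\ip{f,x^\alpha\chi(\cdot/\tau_k)}=\ip{f,g_{0,\alpha,J-k}}.$$

\emph{The lower bound.} Clearly $\GG_Bf\le\GG f$, and Lemma \ref{lem:bump} gives $|\mu_{\alpha,k}|\lesssim\tau_k^{|\alpha|-s}\|\GG f\|_{L^{p,\infty}}$. It remains only to sum the terms with $|\alpha|=s$ and $\tau_k\le\frac18$ when $q=p$. If $|x|<\tau_k$, a fixed multiple of $\tau_k^{-n/p}g_{0,\alpha,J-k}$ belongs to $\FF(x,4\tau_k)$. Hence
$$|\mu_{\alpha,k}|^p\lesssim\int_{\tau_k/2<|x|<\tau_k}(\GG f)^p\,dx,$$
and these annuli are disjoint.

\emph{The upper bound.} Let $\eta_0:=\chi(\cdot/\tau_0)$ and $E_0:=4B$. For $k\ge1$ let
$$\eta_k:=\chi(\cdot/\tau_k)-\chi(\cdot/\tau_{k-1}),\qquad E_k:=\{\tau_k/2\le|x|<4\tau_k\},$$
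and note that $\supp\eta_k\subset\{\tau_k\le|x|<3\tau_k\}$. Put $c_k:=\|\GG_Bf\|_{L^{p,\infty}(E_k)}$. The sets $E_k$ have bounded overlap, so $\|(c_k)\|_{\ell^q}\lesssim\|\GG_Bf\|_{L^{p,q}}$. On $E_k$ we have $\rho_B\ge\tau_k/4$. Lemma \ref{lem:bump} therefore gives
\begin{equation}\label{eq:annulus}
|\ip{f,\eta_ku}|\lesssim\tau_k^{-s}c_k\max_{|\gamma|\le N}\tau_k^{|\gamma|}\|\partial^\gamma u\|_{L^\infty(B(0,3\tau_k))},\qquad u\in C^\infty .
\end{equation}
Taking $u=x^\alpha$, we obtain
\begin{equation}\label{eq:increment}
|\mu_{\alpha,k}-\mu_{\alpha,k-1}|\lesssim\tau_k^{|\alpha|-s}c_k,\qquad1\le k\le J.
\end{equation}
For $|\alpha|<s$ it follows that
$$\tau_i^{s-|\alpha|}|\mu_{\alpha,i}|\lesssim\tau_i^{s-|\alpha|}|\mu_{\alpha,J}|+\sum_{k=i+1}^J2^{-(k-i)(s-|\alpha|)}c_k .$$
Define
$$e_i:=\sum_{|\alpha|\le d}\tau_i^{s-|\alpha|}|\mu_{\alpha,i}|+\sum_{k=0}^i2^{-(i-k)(d+1-s)}c_k,\qquad0\le i\le J.$$
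Convolution with a geometrically decaying sequence is bounded on $\ell^q$. So $\|(e_i)\|_{\ell^q}$ is at most a constant times the right side of \eqref{eq:mol}.

Now let $\phi\in\FF(x,t)$ with $\rho_B(x)<t\le\frac12$; these are the test functions omitted from $\GG_Bf(x)$. Since $\tau_0<t\le\frac12$, there is $i\le J$ with $\tau_i<3t\le2\tau_i$. Since $|x|<2t$, both $x$ and $\supp\phi$ lie in $B(0,2\tau_i)$. If $P$ is the Taylor polynomial of $\phi$ of degree $d$ at the origin, then
$$\phi=\chi(\cdot/\tau_i)P+\sum_{k=0}^i\eta_k(\phi-P).$$
The coefficient of $y^\alpha$ in $P$ is $O(\tau_i^{-n-|\alpha|})$. For $k\le i$ and $|\gamma|\le N$ we have
$$|\partial^\gamma(\phi-P)|\lesssim\tau_i^{-n-d-1}\tau_k^{d+1-|\gamma|}\quad\text{on }B(0,3\tau_k).$$
This follows from Taylor's theorem if $|\gamma|\le d$, and from $\partial^\gamma P=0$ and $\tau_k\le\tau_i$ otherwise. By \eqref{eq:annulus} we get $|\ip{f,\phi}|\lesssim\tau_i^{-n/p}e_i$. We have shown that
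$$\GG f\le\GG_Bf+C\sup_{0\le i\le J}e_i\,\tau_i^{-n/p}\,\mathbf 1_{B(0,2\tau_i)}.$$
The last term has $L^p$ norm at most $C\|(e_i)\|_{\ell^p}$, and it is pointwise at most $C|x|^{-n/p}\sup_ie_i$. This proves the upper bound for both values of $q$.
\end{proof}

\subsection{Lipschitz spaces and wavelets}\label{sec:lip}

By Goldberg's duality theorem \cite{Go}, for $F\in L^2_{\rm loc}$,
\begin{equation}\label{eq:duality}
\|F\|_{\Lambda_s}\sim\sup\{|\ip{f,F}|:f\in L^2_c,\ \|f\|_{h^p}\le1\}.
\end{equation}
If $B$ has radius $2^{-J}\le\frac12$, then by duality in $L^2(B)$,
\begin{equation}\label{eq:osc}
r_B^{-s}\osc_BF\sim\sup\{|\ip{a,F}|:a\text{ is a $p$-atom of order $d$ on }B\}.
\end{equation}
Let $F\in C^N$ have compact support and let $r\le1$. Then
\begin{equation}\label{eq:Fr}
\osc_BF_{(r)}\le C_F\,r^s\min\{1,(r_B/r)^{d+1}\},\qquad\|F_{(r)}\|_{\Lambda_s}\le C_F.
\end{equation}
The first bound is Taylor's theorem, and the second follows by testing on atoms.

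Let $(\psi_I)$ be a real inhomogeneous orthonormal basis of $L^2(\RR^n)$ formed by tensor products of sufficiently smooth Daubechies wavelets and scaling functions \cite{Da}. Each index $I$ has a scale $\ell_I\in\{1,\frac12,\frac14,\dots\}$ and a position $x_I\in\ell_I\ZZ^n$, and each such pair occurs at least once and at most $2^n$ times. For some $A_0\ge1$,
$$\supp\psi_I\subset B(x_I,A_0\ell_I),\qquad\|\partial^\gamma\psi_I\|_\infty\lesssim\ell_I^{-n/2-|\gamma|}\quad(|\gamma|\le N).$$
Integer translations permute the basis. If $\ell_I<1$, the moments of $\psi_I$ up to order $N$ vanish, and $2^{Jn/2}\psi_I(2^J\cdot)$ belongs to the basis for every $J\ge0$. In particular $\|\psi_I\|_{h^p}\lesssim\ell_I^{n/p-n/2}$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The characterization}

We begin with a criterion that needs no kernel.

\begin{Proposition}\label{prop:general}
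Let $T$ be any bounded operator on $L^2$, and let $a$ run over the $p$-atoms of a fixed order, with ball $B$ of radius $2^{-J}$. Then $T$ is bounded from $h^p$ to $h^{p,q}$ if and only if it satisfies \eqref{eq:B}, \eqref{eq:C} and
\begin{equation}\label{eq:D}\tag{D}
\sup_a\|\GG_B(Ta)\|_{L^{p,q}(\RR^n\setminus4B)}<\infty .
\end{equation}
The statement remains true if \eqref{eq:C} is replaced by the weaker condition
\begin{equation}\label{eq:Cp}\tag{C$'$}
\sup_a\big\|\big(\ip{Ta,g_{x_B,\alpha,j}}\big)_{j=0}^J\big\|_{\ell^q}<\infty,\qquad|\alpha|=s.
\end{equation}
\end{Proposition}

\begin{proof}
Suppose $T$ is bounded. Apply the lower bound in \eqref{eq:mol} to $Tf$ and the ball $B(x_0,2^{-J})$. This gives \eqref{eq:D}, it gives \eqref{eq:B} by \eqref{eq:duality}, and it gives \eqref{eq:C} on letting $J\to\infty$.

Conversely, assume \eqref{eq:B}, \eqref{eq:Cp} and \eqref{eq:D}, and apply \eqref{eq:mol} to $Ta$. The first term is bounded by \eqref{eq:D} and by \eqref{eq:local} on $4B$. The second is bounded by \eqref{eq:B} and the third by \eqref{eq:Cp}. So $T$ is uniformly bounded on atoms.
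\end{proof}

Note that \eqref{eq:B} implies the bound in \eqref{eq:Cp} for atoms with $J=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Condition \eqref{eq:A} is necessary because $\|g_{x_0,\alpha}\|_{h^p}\lesssim1$. By Proposition \ref{prop:general} it suffices to deduce \eqref{eq:D} from \eqref{eq:A}, for atoms of order $\max\{M,d\}$.

Let $b$ be supported in a ball $B$ of radius $r$, with $\|b\|_{L^2}\lesssim|B|^{1/2-1/p}$ and vanishing moments up to order $M$. Subtract from $K(z,\cdot)$ its Taylor polynomial of degree $M$ at $x_B$. Since $\|b\|_{L^1}\lesssim r^{-s}$, Definition \ref{def:CZO}(ii) gives
$$|Tb(z)|\lesssim\frac{r^{M-s}}{|z-x_B|^{n+M}}\,\om\Big(\frac r{|z-x_B|}\Big)\qquad\text{for a.e. $z$ with }|z-x_B|>2r .$$
If $x\in U_k(B)$ with $k\ge3$, then $\GG_B(Tb)(x)$ involves only points with $|z-x_B|>2^{k-2}r$. Using $\om(4t)\le4\om(t)$ and \eqref{eq:local}, we obtain
\begin{equation}\label{eq:Tb}
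\|\GG_B(Tb)\|_{L^p(4B)}\lesssim1,\qquad\GG_B(Tb)\lesssim\om_k\,(2^kr)^{-n/p}\ \text{ on }U_k(B),\quad k\ge3.
\end{equation}
As $(\om_k)\in\ell^q$, it follows that $\|\GG_B(Tb)\|_{L^{p,q}}\lesssim1$. This proves \eqref{eq:D} for atoms with $J\ge1$.

Let $a$ be an atom with $J=0$. The matrix $(\int x^{\alpha+\beta}\chi)_{|\alpha|,|\beta|\le M}$ is positive definite. So there are $\lambda_\alpha=O(1)$ such that $b:=a-\sum_{|\alpha|\le M}\lambda_\alpha g_{x_B,\alpha}$ has vanishing moments up to order $M$. The preceding estimate applies to $b$ with the ball $3B$, and $\GG_{3B}=\GG$. Thus $\|Tb\|_{h^{p,q}}\lesssim1$, and \eqref{eq:A} gives $\|Ta\|_{h^{p,q}}\lesssim1$.
\end{proof}

\begin{Remark}\label{rem:decay}
Suppose $|K(x,y)|\le v(|x-y|)$ for $|x-y|\ge1$, where $v$ is nonincreasing and $v(|x|)\in L^{p,q}(\{|x|>1\})$. Then $\GG(Tg_{x_0,\alpha})(x)\lesssim v(|x-x_0|/2)$ for $|x-x_0|\ge8$. Together with \eqref{eq:local}, this proves \eqref{eq:A}.
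\end{Remark}

Suppose now that $s$ is an integer, $T\in\CZO(M,\om)$ and $|\alpha|=s$. For an atom $a$ of order $\max\{M,d\}$ with $J\ge1$, put $\mu_k:=\ip{Ta,g_{x_B,\alpha,J-k}}$. Since $\om_{k+1}\sim\om_k>0$, estimates \eqref{eq:increment} and \eqref{eq:Tb} give
\begin{equation}\label{eq:mu}
|\mu_k-\mu_{k-1}|\lesssim\om_k,\qquad1\le k\le J .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:log}, the ``if'' parts]
Here $\om_k=\om(2^{-k})$ is nonincreasing. By the preceding proof \eqref{eq:D} holds, so $T$ is bounded if and only if $\sum_{k=0}^J|\mu_k|^p\lesssim1$ for all atoms with $J\ge1$. It suffices to test \eqref{eq:L} on dyadic radii. By \eqref{eq:osc}, it is therefore equivalent to $|\mu_J|\lesssim J^{-1/p}$ for all such atoms.

(a) Assume \eqref{eq:L}. By \eqref{eq:mu}, $|\mu_k|\lesssim J^{-1/p}+\sum_{l>k}\om_l$. Grouping the indices $l$ into dyadic blocks, we find
$$\sum_{k=0}^J|\mu_k|^p\lesssim1+\sum_{k\ge0}\ \sum_{i\ge0:\,2^{i+1}>k}(2^i\om_{2^i})^p\lesssim1+\sum_{i\ge0}2^i(2^i\om_{2^i})^p\lesssim1+\sum_k(k\om_k)^p .$$

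(b) If $T$ is bounded, some $k\in[J/2,J]$ satisfies $|\mu_k|\lesssim J^{-1/p}$. Then \eqref{eq:mu} gives $|\mu_J|\lesssim J^{-1/p}+\sum_{l>J/2}l^{-1-1/p}\lesssim J^{-1/p}$.
\end{proof}

\subsection{Kernels without smoothness}

\begin{proof}[Proof of Theorem \ref{thm:wavelet}(a)]
The converse follows from $\|\psi_I\|_{h^p}\lesssim\ell_I^{n/p-n/2}$. Assume \eqref{eq:W} and put $G_I:=\GG(T\psi_I)$. Then $\|G_I\|_{L^p}\lesssim\ell_I^{n/p-n/2}$ and $\|G_I\|_{L^2}\lesssim1$, so H\"older's inequality gives
\begin{equation}\label{eq:GI}
\|G_I\|_{L^{\tp}}\lesssim\ell_I^{n/\tp-n/2}.
\end{equation}
Let $|x-x_I|\ge4A_0\ell_I$ and $\phi\in\FF(x,t)$. If $t\le|x-x_I|/2$, the size condition gives $|\ip{T\psi_I,\phi}|\lesssim\ell_I^{n/2}|x-x_I|^{-n}$. For larger $t$ we use $|\ip{T\psi_I,\phi}|\lesssim\|\phi\|_{L^2}\lesssim t^{-n/2}$. Hence $G_I(x)\lesssim|x-x_I|^{-n/2}$. For $R\ge4A_0\ell_I$ it follows that
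\begin{equation}\label{eq:tail}
\int_{|x-x_I|\ge R}G_I^{\tp}\lesssim R^{-n(\tp-p)/2}\int G_I^p\lesssim\ell_I^{\,n(1-\tp/2)}(\ell_I/R)^{n(\tp-p)/2}.
\end{equation}

Let $\tilde s:=n(1/\tp-1)$, and let $a$ be a $\tp$-atom of order $\floor{\tilde s}$ on a ball $B$ of radius $r$. By \eqref{eq:local}, $\|\GG(Ta)\|_{L^{\tp}(6A_0B)}\lesssim1$. The wavelet expansion of $a$ converges in $L^2$, so $\GG(Ta)\le\sum_I|\ip{a,\psi_I}|G_I$. It remains to bound $\sum_\ell X_\ell$, where
$$X_\ell:=\sum_{\ell_I=\ell}|\ip{a,\psi_I}|^{\tp}\int_{\RR^n\setminus6A_0B}G_I^{\tp}.$$

If $\ell\le r$, only $O((r/\ell)^n)$ indices contribute, and they satisfy $|x_I-x_B|\le2A_0r$. The inequalities of H\"older and Bessel give
$$\sum_{\ell_I=\ell}|\ip{a,\psi_I}|^{\tp}\lesssim(r/\ell)^{n(1-\tp/2)}\|a\|_{L^2}^{\tp}\lesssim\ell^{-n(1-\tp/2)}.$$
By \eqref{eq:tail} with $R=4A_0r$ we get $X_\ell\lesssim(\ell/r)^{n(\tp-p)/2}$.

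If $r<\ell\le1$, only $O(1)$ indices contribute. The cancellation of $a$ gives $|\ip{a,\psi_I}|\lesssim r^{-\tilde s}\ell^{-n/2}(r/\ell)^{\floor{\tilde s}+1}$. By \eqref{eq:GI}, $X_\ell\lesssim(r/\ell)^{(\floor{\tilde s}+1-\tilde s)\tp}$. Both bounds are summable over dyadic $\ell$, uniformly in $r$.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

Our examples are assembled from rank one operators. Put $w(u):=u^{-n-M}\om(1/u)$ for $u\ge1$. Then $w(u)\lesssim u^{-n}$, $w(u)\sim w(u')$ if $u\sim u'$, and $w(2^k)=2^{-kn/p}\om_k$.

\begin{Lemma}\label{lem:block}
Let $R\ge1$. Let $F\in C^{M+1}$ be supported in $B(0,R)$, with $|\partial^\gamma F|\le1$ for $|\gamma|\le M+1$. Let $m\in C_0^\infty$ be supported in $\{|x|\ge8R\}$, with $|\partial^\gamma m(x)|\le w(|x|)$ for $|\gamma|\le M+1$. Then the operator
$$S[m,F,r]f:=\ip{f,F_{(r)}}\,m^{(r)}$$
and its transpose belong to $\CZO(M,\om)$, and its kernel is $O(|x-y|^{-n})$. All constants, including the $L^2$ norm, are independent of $m$, $F$ and $r>0$.
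\end{Lemma}

\begin{proof}
The kernel is $r^{-n}m(x/r)F(y/r)$, so by dilation we may take $r=1$. The $L^2$ and size bounds follow from $w(u)\lesssim u^{-n}$. Let $D=|x-y|$, and let one of the two variables move by a distance $h<D/2$. We may assume that the initial or the final pair lies in $\supp m\times\supp F$. Then $D\ge14R/3$, and the first variable has size comparable to $D$ along the whole segment. Each derivative of order $M$ in the moving variable therefore changes by at most
$$Cw(D)\min\{1,h\}\le CD^{-n-M}\om(h/D).$$
The last step uses the monotonicity of $\om$ if $h\ge1$, and that of $\om(t)/t$ if $h<1$.
\end{proof}

\emph{Gluing.} Let $S_\nu$, $\nu\ge1$, be operators that satisfy the conclusions of Lemma \ref{lem:block} uniformly, with kernels $K_\nu$ supported in $B(0,2)\times B(0,2)$. Put $x_\nu:=(100\nu,0,\dots,0)$, and let $T$ have the kernel $\sum_\nu K_\nu(x-x_\nu,y-x_\nu)$. This is an orthogonal sum on $L^2$, and for fixed $x$ or fixed $y$ at most one term is nonzero. So $T\in\CZO^\sharp(M,\om)$, and \eqref{eq:A} holds by Remark \ref{rem:decay}. A ball $B(x_0,3)$ meets at most one of the balls $B(x_\nu,2)$. Hence $T$ satisfies any of \eqref{eq:B}, \eqref{eq:C}, \eqref{eq:L} that the $S_\nu$ satisfy uniformly. On functions supported in $B(x_\nu,2)$, the operator $T$ acts as the translate of $S_\nu$.

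Fix an integer $\kappa>n/p$ and a real nonzero $\Theta\in C_0^\infty(B(0,\frac18))$, and put $\theta:=\partial_1^\kappa\Theta$. The moments of $\theta$ up to order $d$ vanish. Below, $r$ is always of the form $2^{-J}\le\frac14$. We have
\begin{equation}\label{eq:theta}
\|\theta^{(r)}\|_{h^p}\lesssim1,\qquad S[m,\theta,r]\,\theta^{(r)}=\|\theta\|_{L^2}^2\,m^{(r)}.
\end{equation}

\begin{Lemma}\label{lem:osc}
Let $m=\sum_{z\in\ZZ^n}c_z\theta(\cdot-z)$ be a finite sum with $|c_z|\le\delta$, and let $F\in C^N$ have compact support. Then $S[m,F,r]$ satisfies \eqref{eq:B} and \eqref{eq:C} with constants at most $C_{F,\Theta}\,\delta$.
\end{Lemma}

\begin{proof}
Let $t=2^{-j}$. Estimating directly, or after $\kappa$ integrations by parts, we get
$$|\ip{m^{(r)},g_{x_0,\alpha,j}}|\lesssim\delta\,r^{-n/p}\,t^{n+|\alpha|}\min\{1,(r/t)^\kappa\}.$$
For $j=0$ this is $O(\delta)$. For $|\alpha|=s$ it equals $\delta\min\{(t/r)^{n/p},(r/t)^{\kappa-n/p}\}$, whose $\ell^q$ norm in $j$ is $O(\delta)$. The transpose of $S[m,F,r]$ maps $g$ to $\ip{m^{(r)},g}F_{(r)}$, so \eqref{eq:Fr} finishes the proof.
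\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:wavelet}(b)]
\emph{The case $q=\infty$.} Let $m_\nu:=\sum_{9\le|z|\le2^\nu}w(|z|)\theta(\cdot-z)$ and $S_\nu:=S[m_\nu,\theta,2^{-\nu-1}]$. By the two lemmas, the glued operator lies in $\CZO^\sharp(M,\om)$ and satisfies \eqref{eq:A}--\eqref{eq:C}. For $5\le k\le\nu$ we have
$$\|m_\nu^{(r)}\|_{L^{p,\infty}}=\|m_\nu\|_{L^{p,\infty}}\gtrsim2^{kn/p}w(2^k)=\om_k.$$
Since $(\om_k)$ is unbounded, \eqref{eq:theta} shows that $T$ is not bounded from $h^p$ to $L^{p,\infty}$.

\emph{The case $q=p$.} Fix $\nu$. Let $\II$ be the finite set of indices with $2^{-\nu}\le\ell_I\le\frac12$ and $x_I\in[0,1)^n$, so that $\sum_{I\in\II}\ell_I^n\sim\nu$. The functions $F_I:=\ell_I^{n/p-n/2}\psi_I$, $I\in\II$, are supported in $B(0,R)$, where $R:=A_0+\sqrt n$.

By hypothesis, $\sum_{z\ne0}w(|z|)^p\sim\sum_k\om_k^p=\infty$. Given $\delta>0$, we can therefore choose pairwise disjoint finite sets $Z_I\subset\{z\in\ZZ^n:|z|\ge9R\}$ and coefficients $c_z$ with
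$$0\le c_z\le\delta\,w(|z|),\qquad\sum_{z\in Z_I}c_z^p=1\quad(I\in\II).$$
Put
$$m_I:=\sum_{z\in Z_I}c_z\theta(\cdot-z),\qquad S_\nu:=\sum_{I\in\II}S[m_I,F_I,r].$$
The constants that Lemmas \ref{lem:block} and \ref{lem:osc} provide for $S_\nu$ are at most $C_\nu\delta$, where $C_\nu$ does not depend on $r$ or on the sets $Z_I$. We first choose $\delta=1/C_\nu$, then the sets $Z_I$, and then $r$ so small that the kernel is supported in $B(0,2)\times B(0,2)$. The glued operator $T$ lies in $\CZO^\sharp(M,\om)$ and satisfies \eqref{eq:A}--\eqref{eq:C}.

Each function $(F_I)_{(r)}(\cdot-x_\nu)$ equals $\ell_{I'}^{n/p-n/2}\psi_{I'}$ for some index $I'$, and different pairs $(\nu,I)$ give different indices. By orthogonality, for every index $I'$ the function $\ell_{I'}^{n/2-n/p}T\psi_{I'}$ is either zero or a translate of some $m_I^{(r)}$. Since $\|m_I^{(r)}\|_{h^p}^p\lesssim\sum_{z\in Z_I}c_z^p=1$, condition \eqref{eq:W} holds.

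Finally, let $f:=\sum_{I\in\II}\ell_I^{n/2}\psi_I$. It is supported in $B(0,R)$, its moments up to order $d$ vanish, and $\|f\|_{L^2}\sim\nu^{1/2}$. Hence $\|f^{(r)}\|_{h^p}\lesssim\nu^{1/2}$. On the other hand $\ip{f,F_I}=\ell_I^{n/p}$ and the $m_I$ have disjoint supports, so
$$\|S_\nu f^{(r)}\|_{L^p}=\Big(\sum_{I\in\II}\ell_I^n\Big)^{1/p}\|\theta\|_{L^p}\sim\nu^{1/p}.$$
Thus $T$ is not bounded from $h^p$ to $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}, the ``only if'' parts]
Fix $\alpha_0$ with $|\alpha_0|=s$. Choose $\zeta\in C_0^\infty(\{\frac32<|x|<2\})$ with $\int x^{\alpha_0}\zeta=1$ and with all other moments of order at most $s$ equal to zero. Given $r=2^{-J}$ and numbers $|\lambda_k|\le\om_k$, put
$$m:=\sum_{k=3}^J\lambda_k2^{-kn/p}\zeta(2^{-k}\cdot),\qquad\sigma_k:=\sum_{3\le l\le k}\lambda_l,\qquad S:=S[m,\theta,r].$$
Up to fixed constants, Lemma \ref{lem:block} applies with $R=1$, and the kernel of $S$ is supported in $B(0,2)\times B(0,2)$. On the support of the $l$th term of $m^{(r)}$, the function $\chi(2^{J-k}\cdot)$ equals $1$ if $l\le k$ and $0$ if $l>k$. So for $|\alpha|\le s$ the moment $\ip{m^{(r)},g_{0,\alpha,J-k}}$ equals $\sigma_k$ if $\alpha=\alpha_0$, and vanishes otherwise. With $B=B(0,r)$, the function $m^{(r)}$ obeys the bounds \eqref{eq:Tb} in place of $Tb$. Proposition \ref{prop:molecule} now gives
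\begin{equation}\label{eq:sigma}
\sum_{k\le J}|\sigma_k|^p\lesssim\|m^{(r)}\|_{h^p}^p\lesssim1+\sum_{k\le J}|\sigma_k|^p .
\end{equation}

(a) Suppose $\sum(k\om_k)^p=\infty$. To define $S_\nu$, take $J=2^{\nu+2}$. For $2\le i\le\nu$, let $\lambda_k=\om_{2^{i+1}}$ on the first half of the block $2^i<k\le2^{i+1}$, and let $\lambda_k=-\om_{2^{i+1}}$ on its second half. All other $\lambda_k$ are zero. Since $(\om_k)$ is nonincreasing, we have $|\lambda_k|\le\om_k$ and
$$\sum_k|\sigma_k|^p\gtrsim\sum_{i=2}^\nu2^i(2^i\om_{2^{i+1}})^p\longrightarrow\infty\qquad(\nu\to\infty).$$
By \eqref{eq:theta} and \eqref{eq:sigma}, the glued operator $T$ is unbounded on $h^p$.

Since $\sigma_J=0$, all moments of $m^{(r)}$ up to order $s$ vanish. In particular $T^*(x^\alpha)=0$ for $|\alpha|\le s$. By Taylor's theorem,
$$|\ip{m^{(r)},g_{x_0,\alpha}}|\lesssim\int|x|^{s+1}|m^{(r)}|\,dx\lesssim\sum_{k\le J/2}2^kr\lesssim r^{1/2}.$$
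Now \eqref{eq:Fr} gives \eqref{eq:B} uniformly in $\nu$. It also gives $\osc_{B'}(S_\nu^*g_{x_0,\alpha})\lesssim r_{B'}^{s+1/2}$ for every ball $B'$, which implies \eqref{eq:L}.

(b) Suppose $J^{1+1/p}\om_J\to\infty$ along a sequence $J=J_\nu$. Let $l:=\lceil\om_J^{-p/(1+p)}\rceil$. Then $l/J\to0$, so we may assume $J-l\ge2$. Define $S_\nu$ by taking $\lambda_k=\om_J$ for $J-l<k\le J$ and $\lambda_k=0$ otherwise. We get
$$\sum_k|\sigma_k|^p\le l(l\om_J)^p\lesssim1,\qquad\sigma_J=l\om_J\sim l^{-1/p}.$$
By \eqref{eq:sigma}, $\|m^{(r)}\|_{h^p}\lesssim1$. For $|x|<r$, a fixed multiple of $r^{-n/p}\theta_{(r)}$ lies in $\FF(x,2r)$. So, with $r_\nu=2^{-J_\nu}$, the glued operator satisfies
$$\|Tf\|_{h^p}^p\lesssim\sum_\nu|\ip{f,\theta_{(r_\nu)}(\cdot-x_\nu)}|^p\lesssim\sum_\nu\int_{B(x_\nu,r_\nu)}(\GG f)^p\lesssim\|f\|^p_{h^p}.$$
Thus $T$ is bounded on $h^p$, and hence satisfies \eqref{eq:A} and \eqref{eq:B}. But $S_\nu^*g_{0,\alpha_0}=S_\nu^*(x^{\alpha_0})=\sigma_J\theta_{(r)}$. The oscillation of this function on $B(0,r)$ is comparable to $l^{-1/p}r^s$. Since $l/J\to0$, condition \eqref{eq:L} fails.
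\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Inhomogeneous Calder\'on--Zygmund operators}

We can now say precisely what the condition of Bui and Ly at the exponent $s$ characterizes. Part (a) of the next theorem is a form of the result of \cite{DLPV1,DLPV2} and is included for comparison.

\begin{Theorem}
Let $T\in\CZOI(M,\ve)$, where $0<\ve\le1$.
\begin{enumerate}[\upshape(a)]
\item If $s<M+\ve$ and $s\notin\NN_0$, then $T$ is bounded on $h^p$ if and only if \eqref{eq:B} holds.
\item If $0<s\le M+\ve$ and $s\ne M+1$, then $T$ is bounded from $h^p$ to $h^{p,\infty}$ if and only if \eqref{eq:B} holds.
\item If $\ve=1$ and $s=M+1$, then $T$ is bounded from $h^p$ to $h^{p,\infty}$ if and only if \eqref{eq:B} holds and $\sup_{x_0,\,j\ge0}\|T^*g_{x_0,\alpha,j}\|_{\Lambda_s}<\infty$ for $|\alpha|=s$. The second condition cannot be omitted.
\end{enumerate}
Condition \eqref{eq:B} does not imply the strong type bound when $s\ge M+\ve$, nor the weak type bound when $s>M+\ve$.
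\end{Theorem}

\begin{proof}
Here $\om_k=2^{k(s-M-\ve)}$, and in each of (a)--(c) condition \eqref{eq:A} follows from \eqref{eq:decay} and Remark \ref{rem:decay}. Theorem \ref{thm:main} then gives every assertion, except (b) for integer $s$ and the last sentence of (c).

If $s$ is an integer in (b), then $s\le M$ and so $\sum\om_k<\infty$. By \eqref{eq:mu} and \eqref{eq:B} we get $|\mu_k|\le|\mu_J|+C\sum_l\om_l\lesssim1$. This is \eqref{eq:Cp} with $q=\infty$, and Proposition \ref{prop:general} applies.

In (c) we have $\om_k=1$. Take the operators $S_\nu$ constructed for Theorem \ref{thm:log}(a), now with $\lambda_k=\pm1$ on the blocks. The verification of the kernel bounds and of \eqref{eq:B} used only $|\lambda_k|\le\om_k\lesssim1$, so it remains valid. Proposition \ref{prop:molecule} gives $\|m^{(r)}\|_{h^{p,\infty}}\gtrsim\max_k|\sigma_k|=2^{\nu-1}$ for $\nu\ge2$. By \eqref{eq:theta}, the glued operator is not bounded from $h^p$ to $h^{p,\infty}$.
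\end{proof}

\subsection{Dini operators on $H^1$}

Because no decay is assumed, the class $\CZO(M,\om)$ is invariant under dilations. This lets us pass to the homogeneous Hardy space.

\begin{Theorem}
Let $T\in\CZO(0,\om)$ with $\int_0^1\om(t)\frac{dt}t<\infty$. Then $T$ is bounded on $H^1(\RR^n)$ if and only if
$$\Big\|T^*\Big[\sum_{j\in\ZZ}\lambda_j\,\chi\big(2^j(\cdot-x_0)\big)\Big]\Big\|_{\mathrm{BMO}}\lesssim\sup_j|\lambda_j|$$
for all $x_0\in\RR^n$ and all finitely supported sequences $(\lambda_j)$.
\end{Theorem}

\begin{proof}
By duality the condition is equivalent to
\begin{equation}\label{eq:H1}
\sum_{j\in\ZZ}\big|\ip{Tf,\chi(2^j(\cdot-x_0))}\big|\lesssim\|f\|_{H^1},\qquad f\in L^2_c,\quad\textstyle\int f=0.
\end{equation}
Let $D_if:=2^{in}f(2^i\cdot)$. By monotone convergence, $\|D_iF\|_{h^1}$ increases to $\|F\|_{H^1}$ as $i\to\infty$. If $T$ is bounded on $H^1$, apply the lower bound in \eqref{eq:mol} to $D_iTf$ with centre $2^{-i}x_0$. Letting $J\to\infty$ and then $i\to\infty$ gives \eqref{eq:H1}.

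Conversely, let $a$ be an $L^2$ atom for $H^1$ on a ball of dyadic radius. For large $i$, $D_ia$ is a $1$-atom with $J\ge1$. The operators $D_iTD_i^{-1}$ belong to $\CZO(0,\om)$ and satisfy \eqref{eq:H1}, uniformly in $i$. So \eqref{eq:Tb} and Proposition \ref{prop:molecule} give $\|D_iTa\|_{h^1}\lesssim1$, and hence $\|Ta\|_{H^1}\lesssim1$. A linear operator that is uniformly bounded on $L^2$ atoms is bounded on $H^1$, by \cite{MSV}.
\end{proof}

If $\om$ is Dini but not log-Dini, the classical condition $T^*1=0$ cannot replace this criterion. Indeed, the operator constructed for Theorem \ref{thm:log}(a) with $p=1$ satisfies $T^*1=0$ and maps $H^1$ atoms to an unbounded subset of $h^1$.

\end{document}
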